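\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{alphThm}{Theorem}
\renewcommand{\thealphThm}{\Alph{alphThm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}\newcommand{\cU}{\mathcal U}\newcommand{\cV}{\mathcal V}
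\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}\newcommand{\id}{\mathrm{id}}\newcommand{\op}{\mathrm{op}}
\newcommand{\pt}{\mathrm{pt}}\newcommand{\rex}{\mathrm{rex}}\newcommand{\fin}{\mathrm{fin}}
\newcommand{\lax}{\mathrm{lax}}\newcommand{\oplax}{\mathrm{oplax}}
\newcommand{\Cat}{\mathrm{Cat}}\newcommand{\Fin}{\mathrm{Fin}}\newcommand{\Spc}{\mathrm{Spc}}
\newcommand{\Map}{\mathrm{Map}}\newcommand{\Fun}{\mathrm{Fun}}\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\PSh}{\mathrm{PSh}}\newcommand{\Adj}{\mathrm{Adj}}\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\CAlg}{\mathrm{CAlg}}\newcommand{\CAlgrig}{\mathrm{CAlg}^{\mathrm{rig}}}
\newcommand{\coSpan}{\mathrm{coSpan}}\newcommand{\Gr}{\mathrm{coSpan}^{\mathrm{gr}}}
\newcommand{\Catsm}{\Cat_2^{\otimes}}\newcommand{\Catrigbar}{\Cat_2^{\mathrm{rigbar}}}
\newcommand{\Prl}{\mathrm{Pr}^{\mathrm L}}\newcommand{\isoto}{\xrightarrow{\sim}}
\DeclareMathOperator{\coeq}{coeq}

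\title{Rigid Algebras and Graph Cospans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the left adjoint of the functor taking an arbitrary symmetric monoidal $(\infty,2)$-category to its $(\infty,1)$-category of rigid commutative algebras.
It is defined on all $(\infty,1)$-categories with finite coproducts, it is fully faithful, and it is given by cospans whose apex is a graph.
In particular, finite sets, cospans of finite graphs and arbitrary maps between such cospans form the free symmetric monoidal $(\infty,2)$-category on a rigid commutative algebra.
This removes the rigid bar compatibility hypotheses from an adjunction of Neuhauser.
We also show that, without these hypotheses, the ordinary cospan functor has no right adjoint.
\end{abstract}

\tableofcontents

\section{Introduction}

All categories below are higher categories: a \emph{1-category}, or just a \emph{category}, is an $(\infty,1)$-category, and a \emph{2-category} is an $(\infty,2)$-category.

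\subsection{Overview}

\subsubsection*{Rigid algebras and cospans}

A commutative algebra $A$ in a symmetric monoidal 2-category $\cU$ is \emph{rigid} if its unit $\eta\colon\one\to A$ has a right adjoint $\epsilon$, and its multiplication $\mu\colon A\otimes A\to A$ has a right adjoint $\delta$ in $A$-bimodules.
For presentable categories this is the rigidity of Gaitsgory and Rozenblyum \cite{GR}, developed over a general base by Ramzi \cite{RamLoc}.
The general notion is due to Neuhauser \cite{Neu}, and has a precursor in the Frobenius objects of Walters and Wood \cite{WW}.

Neuhauser proves that the rigid commutative algebras in $\cU$ form a 1-category $\CAlgrig(\cU)$. His main theorem is an adjunction
\[\coSpan\colon\Cat_1^\rex\rightleftarrows\Catrigbar\colon\CAlgrig\]
with invertible unit.
It comes with three restrictions.
The 1-categories must have finite colimits.
The 2-categories must be \emph{rigid bar compatible}, meaning that relative tensor products of rigid commutative algebras exist, commute with the tensor product, and are again rigid.
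Finally, the 2-functors must preserve these relative tensor products, which is a real condition even when the target consists of presentable categories (Example~\ref{e:pi-finite}).

The definition of rigidity mentions no colimits, so one would like an adjunction with none of these restrictions.
The cospan construction cannot provide it.

\begin{alphThm}[Proposition~\ref{p:no-adjoint}]\label{t:A}
The functor $\coSpan\colon\Cat_1^\rex\to\Catsm$ has no right adjoint.
\end{alphThm}

\subsubsection*{Graph cospans}

To see what should replace cospans, regard the point as a rigid commutative algebra in cospans of spaces.
Composing $\eta$, $\mu$, $\epsilon$ and $\delta$ amounts to gluing finite sets along finite sets.
This produces exactly the cospans whose apex is a finite graph; for example, the apex of $\mu\delta$ is a circle.

The same description makes sense for any category $\cC$ with finite coproducts.
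Let $\cC^\rex$ be obtained from $\cC$ by freely adjoining finite colimits while keeping the finite coproducts.
A \emph{graph} is an object of $\cC^\rex$ which is the coequalizer of two maps $E\rightrightarrows V$ in $\cC$.
We write
\[\Gr(\cC)\subseteq\coSpan(\cC^\rex)\]
for the sub-2-category with the objects of $\cC$, the cospans whose apex is a graph, and \emph{all} maps between such cospans.
Our main result is the following.

\begin{alphThm}[Theorem~\ref{t:main}]\label{t:B}
There is an adjunction
\[\Gr\colon\Cat_1^\sqcup\rightleftarrows\Catsm\colon\CAlgrig\]
between categories with finite coproducts and all symmetric monoidal 2-categories.
Its unit $\cC\to\CAlgrig(\Gr(\cC))$ is an isomorphism.
\end{alphThm}

Thus the categories of the form $\CAlgrig(\cU)$ are precisely those with finite coproducts.
Taking $\cC=\Fin$, we find that $\Gr(\Fin)$ is the free symmetric monoidal 2-category on a rigid commutative algebra.
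This is a coherence theorem: the natural 2-morphisms between two expressions in $\eta,\mu,\epsilon,\delta$ are the maps between the corresponding graphs (Corollary~\ref{c:free}).

Graphs already appear in several related universal properties.
The 1-core of $\Gr(\Fin)$ is the category of graph cobordisms, which corepresents commutative Frobenius algebras in symmetric monoidal 1-categories by a theorem of Barkan and Steinebrunner; see \cite[\S2]{BZ} for the statement and \cite{Bia} for another approach.
Bianchi and Zhang \cite{BZ} extend that theorem to graph cobordisms between spaces.
In the locally ordered setting, Bonchi, Seeber and Soboci\'nski \cite{BSS} describe free cartesian bicategories by cospans of hypergraphs.
Our proof does not use these results.
Ramzi \cite{RamFree} solves a different universal problem, that of the free rigid commutative algebra on a dualizable object of a fixed 2-category.
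We consider only commutative algebras, and do not address the $\mathbb E_n$-analogue of \cite{Neu} suggested in the introduction of \cite{RamFree}.

\subsubsection*{Relative tensor products}

We prove Theorem~\ref{t:B} by enlarging $\cU$ until Neuhauser's adjunction applies.
The obvious enlargement, the category of $\Cat_1$-valued presheaves on $\cU$, does not work: colimits are also needed inside the hom-categories.

\begin{alphThm}[Theorems~\ref{t:rigbar} and \ref{t:embedding}, Example~\ref{e:not-rigid}]\label{t:C}
Let $\cW$ be a symmetric monoidal 2-category in which geometric realizations exist as 2-colimits and commute with the tensor product.
\begin{enumerate}
\item If the hom-categories of $\cW$ have geometric realizations, preserved by composition in each variable, then $\cW$ is rigid bar compatible.
\item Every symmetric monoidal 2-category has a locally fully faithful symmetric monoidal functor to some $\cW$ as in (1).
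\item Without the hypothesis of (1), a relative tensor product of rigid commutative algebras in $\cW$ need not be rigid.
\end{enumerate}
\end{alphThm}

For $\cW=\Prl_\cB$, part (1) is known \cite[Proposition 4.53]{RamLoc}.
Part (3) supplies an example whose existence was left open in \cite[\S5.2]{Neu}.

Let $\cF(\cC)$ be the 2-category defined by the universal property we want.
Theorem~\ref{t:C} shows that the hom-categories of $\cF(\cC)$ are retracts of those of $\Gr(\cC)$.
We then use the density of $\cC$ among graphs to show that the retractions are equivalences.

\subsection{Organization}

Section~\ref{s:recollections} collects the results we need on rigid algebras and cospans.
In Section~\ref{s:tensor} we study relative tensor products and prove Theorem~\ref{t:C}.
In Section~\ref{s:graphs} we construct graph cospans and compute their rigid commutative algebras.
Section~\ref{s:adjunction} proves Theorem~\ref{t:B}, draws some consequences, and ends with the comparison with ordinary cospans, including Theorem~\ref{t:A}.

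\subsection{Notations}

We mostly follow \cite{Neu}.
\begin{itemize}
\item $\Cat_1^\sqcup$ and $\Cat_1^\rex$ consist of the small categories with finite coproducts, respectively finite colimits, and the functors preserving them. We decorate $\Map$ and $\Fun$ accordingly. Objects of either are given the cocartesian monoidal structure.
\item $\Catsm$ is the category of small symmetric monoidal 2-categories and strong symmetric monoidal functors, with mapping spaces $\Map_\otimes$. The 1-core of $\cU$ is $\cU^{\simeq_1}$, and $\CAlg(\cU)$ always means the 1-category $\CAlg(\cU^{\simeq_1})$.
\item A 2-functor is \emph{locally fully faithful} if it is fully faithful on hom-categories. The right adjoint of a morphism $f$ is written $f^R$.
\item A cocone in a 2-category is a \emph{2-colimit} if each functor $\hom(-,T)$ takes it to a limit of categories. A \emph{realization} is a colimit $|X_\bullet|$ of a simplicial object.
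\item $\Fin$, $\Spc^\fin$ and $\Spc$ are the categories of finite sets, finite spaces and spaces.
\end{itemize}

\section{Rigid commutative algebras}\label{s:recollections}

This section fixes terminology and states the results of \cite{Neu} on which we build. Let $\cU\in\Catsm$.

\subsection{Adjointable squares}

We call a commuting square
\[\begin{tikzcd}
X\ar[r,"f"]\ar[d,"a"']&Y\ar[d,"b"]\\ X'\ar[r,"f'"']&Y'
\end{tikzcd}\]
in $\cU$ \emph{adjointable} if $f$ and $f'$ have right adjoints and the Beck--Chevalley 2-morphism $af^R\Rightarrow f'^Rb$ is invertible.
Equivalently, $(f,f')\colon a\to b$ is a left adjoint in $\Fun(\Delta^1,\cU)$ \cite[Corollary 5.2.12]{AGH}.
Adjointable squares are closed under horizontal pasting, vertical pasting and tensor products.
In particular, the square obtained by tensoring a horizontal left adjoint with an arbitrary vertical morphism is adjointable.

\begin{definition}
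Let $S\in\CAlg(\cU)$. A map of $S$-modules $\varphi\colon M\to N$ is \emph{$S$-adjointable} if the square
\begin{equation}\label{eq:projection}
\begin{tikzcd}
S\otimes M\ar[r,"\id\otimes\varphi"]\ar[d]&S\otimes N\ar[d]\\ M\ar[r,"\varphi"']&N
\end{tikzcd}
\end{equation}
is adjointable. A map $A\to B$ in $\CAlg(\cU)$ is \emph{proper} if it is $A$-adjointable.
\end{definition}

By the projection formula of \cite[\S\S2.2--2.3]{Neu}, being $S$-adjointable is the same as being a left adjoint in $\Mod_S(\cU)$.
For $\mu\colon A\otimes A\to A$ and $S=A\otimes A$, the square \eqref{eq:projection} is the one expressing the projection formula for $A$-bimodules, up to reordering the tensor factors.
Hence \emph{$A$ is rigid if and only if $\eta$ and $\mu$ are proper}.

\begin{observation}\label{o:restriction}
Let $p\colon S'\to S$ be a map in $\CAlg(\cU)$, and let $\varphi\colon M\to N$ be an $S$-linear map with a right adjoint in $\cU$.
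By vertical pasting, the Beck--Chevalley 2-morphism of \eqref{eq:projection} for $S'$ is the one for $S$, precomposed with $p\otimes\id_N$.
So an $S$-adjointable map is $S'$-adjointable.
Together with horizontal pasting, this shows that proper maps are closed under composition.
\end{observation}

\begin{proposition}[{\cite[\S\S3.3--3.5]{Neu}}]\label{p:rigid-facts}
Rigid commutative algebras are self-dual, and every algebra map between them is proper.
All 2-morphisms between such algebra maps are invertible, so $\CAlgrig(\cU)$ is a full subcategory of the 1-category $\CAlg(\cU)$.
\end{proposition}

Let $\cC\in\Cat_1^\sqcup$.
Each object of $\cC$ is a commutative algebra in a unique way, so a symmetric monoidal functor $G\colon\cC\to\cU$ makes each $G(X)$ a commutative algebra.
We call $G$ \emph{rigid} if all of these algebras are rigid.
By Proposition~\ref{p:rigid-facts}, a rigid functor takes every morphism to a left adjoint.

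\begin{lemma}\label{l:rigid-functors}
The functor $\CAlgrig$ takes values in $\Cat_1^\sqcup$, and $\Map^\sqcup(\cC,\CAlgrig(\cU))$ is naturally the subspace of rigid functors in $\Map_\otimes(\cC,\cU)$.
\end{lemma}

\begin{proof}
Finite coproducts in $\CAlg(\cU)$ are tensor products, and $\Map_\otimes(\cC,\cU)\simeq\Map^\sqcup(\cC,\CAlg(\cU))$ \cite[Proposition 3.2.4.7, Theorem 2.4.3.18]{HA}.
The algebra $\one$ is rigid, and a tensor product of rigid commutative algebras is rigid because adjointable squares are closed under tensor products.
\end{proof}

\subsection{Cospans}\label{ss:cospans}

For $\cE\in\Cat_1^\rex$, the symmetric monoidal 2-category $\coSpan(\cE)$ has the objects of $\cE$ and hom-categories $\hom(X,Y)\simeq\cE_{X\sqcup Y/}$.
Composition is given by pushouts and the tensor product by coproducts \cite{GR,Mac,Ste}.
The symmetric monoidal \emph{right-way functor} $\cE\to\coSpan(\cE)$ takes $f\colon X\to Y$ to the cospan $X\to Y=Y$.
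These cospans are exactly the left adjoints, and their right adjoints are their mirror images \cite[\S4.1]{Neu}.

We also use the standard description of the corepresentable functors; see \cite{Mac} or \cite[\S4]{CLL}.
The restriction of $\hom(\emptyset,-)$ along the right-way functor is classified by the cocartesian fibration
\begin{equation}\label{eq:arrow}
\mathrm{ev}_0\colon\Fun(\Delta^1,\cE)\to\cE.
\end{equation}
For $f\colon X\to Y$, its transport functor $f_!\colon\cE_{X/}\to\cE_{Y/}$ is pushout along $f$, with right adjoint the restriction functor $f^*$.

The relative tensor product $M\otimes_AN$ is the 2-colimit of the bar complex $M\otimes A^{\otimes\bullet}\otimes N$.
Following \cite[\S5.2]{Neu}, $\cU$ is \emph{rigid bar compatible} if the following hold for all $B\leftarrow A\to C$ in $\CAlgrig(\cU)$:
\begin{enumerate}
\item[(R1)] For all $X,Y\in\cU$, the relative tensor product $(X\otimes B)\otimes_A(C\otimes Y)$ exists, and the assembly map to $X\otimes(B\otimes_AC)\otimes Y$ is an isomorphism.
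\item[(R2)] The commutative algebra $B\otimes_AC$, which by (R1) is the pushout in $\CAlg(\cU)$, is rigid.
\end{enumerate}
Such 2-categories, with the symmetric monoidal functors preserving these relative tensor products, form the category $\Catrigbar$.

\begin{theorem}[{\cite[Theorem B]{Neu}}]\label{t:neuhauser}
The right-way functor induces an isomorphism $\cE\isoto\CAlgrig(\coSpan(\cE))$.
It is the unit of an adjunction $\coSpan\colon\Cat_1^\rex\rightleftarrows\Catrigbar\colon\CAlgrig$.
\end{theorem}

\section{Relative tensor products}\label{s:tensor}

The aim of this section is to map an arbitrary $\cU\in\Catsm$, locally fully faithfully, to a rigid bar compatible 2-category.
Condition (R1) is easily arranged by adjoining colimits. For (R2) we need a second kind of colimit.

\begin{definition}
A symmetric monoidal 2-category \emph{has realizations} if every simplicial object has a 2-colimit, and the tensor product preserves these in each variable.
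A 2-category \emph{has local realizations} if its hom-categories have realizations, and composition preserves these in each variable.
\end{definition}

If $\cW$ has realizations then (R1) holds.
Moreover, $\CAlg(\cW)$ has realizations, computed in $\cW$, and pushouts, given by relative tensor products \cite[Corollary 3.2.3.2]{HA}.

\subsection{Realizations of left adjoints}

The next lemma is a variant of the adjoint descent of Horev and Yanovski \cite{HY}; compare also \cite[\S1.1]{RamFree}.

\begin{lemma}\label{l:descent}
Let $\cV$ be a 2-category with local realizations, and let $X=|X_\bullet|$ be a 2-colimit in $\cV$ with structure maps $\lambda_n\colon X_n\to X$.
If $\varphi\colon X\to Y$ is such that every $\varphi_n:=\varphi\lambda_n$ is a left adjoint, then $\varphi$ is a left adjoint.
\end{lemma}

\begin{proof}
Fix $x\colon X\to T$. Naturally in $y\in\hom(Y,T)$, we have
\[\Map(x,y\varphi)\simeq\lim_{[n]\in\mathbf\Delta}\Map(x\lambda_n,y\varphi_n).\]
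As a functor of $y$, the $n$-th term is corepresented by $x\lambda_n\varphi_n^R$.
By the Yoneda lemma these objects form a simplicial object $L_\bullet(x)$ of $\hom(Y,T)$, and $L(x):=|L_\bullet(x)|$ corepresents $y\mapsto\Map(x,y\varphi)$.

Postcomposition with $t\colon T\to T'$ gives a map of the cosimplicial functors above, and hence a simplicial map $L_\bullet(tx)\to tL_\bullet(x)$.
In degree $n$ this is the identification of $(tx\lambda_n)\varphi_n^R$ with $t(x\lambda_n\varphi_n^R)$.
Since $t\circ-$ preserves realizations, the comparison map $L(tx)\to tL(x)$ is invertible.

Put $r=L(\id_X)$, and let $u\colon\id_X\Rightarrow r\varphi$ be the universal 2-morphism.
We have shown that $u$ induces an isomorphism $\Map(tr,y)\isoto\Map(t,y\varphi)$ for all $t\colon X\to T$ and $y\colon Y\to T$.
The case $t=\varphi$, $y=\id_Y$ provides $c\colon\varphi r\Rightarrow\id_Y$ with $(c\varphi)(\varphi u)\simeq\id_\varphi$.
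In the case $t=\id_X$, $y=r$, both $(rc)(ur)$ and $\id_r$ are sent to $u$, so they agree.
Thus $\varphi\dashv r$.
\end{proof}

\begin{corollary}\label{c:linear-descent}
Suppose that $\cW\in\Catsm$ has realizations and local realizations, and let $S\in\CAlg(\cW)$.
A map of $S$-modules $|M_\bullet|\to N$ is $S$-adjointable if each composite $M_n\to N$ is.
\end{corollary}

\begin{proof}
For objects $a\colon X\to X'$ and $b\colon Y\to Y'$ of $\Fun(\Delta^1,\cW)$ we have
\[\hom(a,b)\simeq\hom(X,Y)\times_{\hom(X,Y')}\hom(X',Y').\]
It follows that $\Fun(\Delta^1,\cW)$ has local realizations, computed componentwise, and that pointwise 2-colimits in it are 2-colimits.
So the action map of $|M_\bullet|$ is the 2-colimit of the action maps $S\otimes M_\bullet\to M_\bullet$.
Apply Lemma~\ref{l:descent} to its map to the action map of $N$.
\end{proof}

\subsection{Rigidity of relative tensor products}

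\begin{lemma}\label{l:cobase}
Suppose that $\cW\in\Catsm$ has realizations. Let $f\colon A\to B$ be proper, and let $A\to C$ be any map in $\CAlg(\cW)$.
Then the pushout square, with $f$ horizontal, is adjointable, and $C\to B\otimes_AC$ is proper.
\end{lemma}

\begin{proof}
By \cite[\S5.1]{Neu}, if $f\colon M_0\to M_1$ is a left adjoint in $\Mod_A(\cW)$ and $g\colon N_0\to N_1$ is any $A$-linear map, then the square formed by the objects $M_i\otimes_AN_j$, with $f$ acting horizontally, is adjointable.
Taking $g$ to be $A\to C$ gives the first claim.
For the second, take $g$ to be the multiplication $C\otimes C\to C$, where $A$ acts on the second factor of the source.
Since $B\otimes_A(C\otimes C)\simeq C\otimes(B\otimes_AC)$, the resulting square is \eqref{eq:projection} for the map $C\to B\otimes_AC$.
\end{proof}

\begin{theorem}\label{t:rigbar}
If $\cW\in\Catsm$ has realizations and local realizations, then it is rigid bar compatible.
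\end{theorem}

\begin{proof}
We have to check (R2).
Given $B\leftarrow A\to C$ in $\CAlgrig(\cW)$, let $Y_\bullet=B\otimes A^{\otimes\bullet}\otimes C$ be the bar complex.
It is a simplicial object of $\CAlgrig(\cW)$, with realization $D=B\otimes_AC$ in $\CAlg(\cW)$.

The map $q\colon Y_0=B\otimes C\to D$ is the cobase change of $\mu_A$ along $A\otimes A\to B\otimes C$, so it is proper by Lemma~\ref{l:cobase}.
Each $Y_n\to D$ is the composite of $q$ with a map $Y_n\to Y_0$ between rigid algebras, so it is proper too.
The same holds for the unit $\one\to Y_0\to D$.

It remains to treat $\mu_D$.
Put $Z_\bullet=Y_\bullet\otimes Y_\bullet$ and $S=Z_0$.
The degeneracies make $Z_\bullet$ a simplicial commutative $S$-algebra. As $\mathbf\Delta^\op$ is sifted, its realization is $D\otimes D$, with structure map $q\otimes q\colon S\to D\otimes D$.
The restriction of $\mu_D$ to $Z_n$ is the composite
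\[Y_n\otimes Y_n\xrightarrow{\mu}Y_n\to D\]
of two proper maps, and is therefore $S$-adjointable by Observation~\ref{o:restriction}.
Corollary~\ref{c:linear-descent} now shows that $\mu_D$ is $S$-adjointable. In particular, it has a right adjoint.

Let $\beta$ be the Beck--Chevalley 2-morphism of \eqref{eq:projection} for the $(D\otimes D)$-linear map $\mu_D$.
It is a morphism in
\[\hom\big((D\otimes D)\otimes D,\,D\otimes D\big)\simeq\lim_{[n]\in\mathbf\Delta}\hom(Z_n\otimes D,\,D\otimes D).\]
By Observation~\ref{o:restriction} and the previous paragraph, its component in degree $0$ is invertible.
Every other component is an image of this one, so $\beta$ is invertible.
Hence $\mu_D$ is proper, and $D$ is rigid.
\end{proof}

\subsection{The embedding theorem}

We use enriched Day convolution in the following form \cite{Hin}; see \cite{Hei} for the passage between tensored and enriched categories.
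Let $\cM$ be a presentably symmetric monoidal category, and let $\cA$ be a small symmetric monoidal $\cM$-enriched category.
Then the category $\PSh_\cM(\cA)$ of enriched presheaves is a commutative algebra in $\Mod_\cM(\Prl)$, and the Yoneda embedding $\cA\to\PSh_\cM(\cA)$ is a fully faithful symmetric monoidal $\cM$-enriched functor.

\begin{theorem}\label{t:embedding}
For every $\cU\in\Catsm$ there is a locally fully faithful symmetric monoidal functor $j\colon\cU\to\cW$, where $\cW$ has realizations and local realizations.
In particular, $\cW$ is rigid bar compatible.
\end{theorem}

\begin{proof}
Let $\cM$ be the category of small categories with realizations and functors preserving them.
It is presentably symmetric monoidal, for the tensor product that classifies functors preserving realizations in each variable.
The forgetful functor $R\colon\cM\to\Cat_1$ has a symmetric monoidal left adjoint $L$ \cite[\S4.8.1, Lemma 4.8.4.2]{HA}, and the unit $\cK\to RL\cK$ is fully faithful for every category $\cK$ \cite[Proposition 5.3.6.2]{HTT}.

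Change of enrichment gives an adjunction $L_*\dashv R_*$ between 2-categories and $\cM$-enriched categories, with $L_*$ symmetric monoidal \cite[\S5.7]{GH}.
Consider the symmetric monoidal functors
\[\cU\to R_*L_*\cU\to R_*\PSh_\cM(L_*\cU)=:\widehat\cW.\]
The first acts on hom-categories by the unit of $L\dashv R$, and the second is fully faithful. So the composite is locally fully faithful.

The 2-category $\widehat\cW$ has local realizations because it is enriched in $\cM$.
The category $\PSh_\cM(L_*\cU)$ is cocomplete, and both its tensor product and the action of $\cM$ preserve colimits in each variable.
Hence its $\cM$-valued hom takes colimits in the first variable to limits, and $R$ preserves these limits.
Thus $\widehat\cW$ has realizations.
Let $\cW\subseteq\widehat\cW$ be the full sub-2-category generated by the image of $\cU$ under tensor products and realizations.
It is small, since the closure is reached in $\omega_1$ steps, and it inherits both properties.
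The last claim is Theorem~\ref{t:rigbar}.
\end{proof}

Had we taken $\cM=\Cat_1$, the conclusion would be false.

\begin{example}\label{e:not-rigid}
Let $\cW=\PSh_{\Cat_1}(\coSpan(\Spc^\fin))$, or a small full sub-2-category containing the representables and closed under tensor products and realizations.
It has realizations, so it satisfies (R1).
Let $A$ be the rigid commutative algebra represented by the point. We claim that $D=A\otimes_{A\otimes A}A$ is not rigid.

The two maps $A\to D$ agree after precomposition with $\mu$, which has a section, so they are isomorphic; call them $i$.
Lemma~\ref{l:cobase} gives $i^Ri\simeq\mu\delta$.
If $D$ were rigid, the codiagonal $\varphi\colon D\to A$ would have a right adjoint, and $\varphi i\simeq\id$ would give $i^R\varphi^R\simeq\id$.

The functor $\hom(\one,-)$ is evaluation of presheaves at $\emptyset$, so it preserves realizations.
Every object of a colimit in $\Cat_1$ comes from one of the terms, and each term of the bar complex maps to $D$ through $i$.
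Thus $\varphi^R\eta\simeq ix$ for some $x\colon\one\to A$, and
\[\eta\simeq i^R\varphi^R\eta\simeq i^Rix\simeq\mu\delta x.\]
By the Yoneda lemma, $x$ is a cospan $\emptyset\to K\leftarrow\pt$ of finite spaces.
Comparing apexes gives $\pt\simeq K\vee S^1$, which is impossible.
So (R1) does not imply (R2).
\end{example}

\section{Graph cospans}\label{s:graphs}

Fix $\cC\in\Cat_1^\sqcup$. In this section we define $\Gr(\cC)$ and identify its rigid commutative algebras with $\cC$.

\subsection{Graphs}

Let $\PSh_\Sigma(\cC)$ be the category of presheaves of spaces taking finite coproducts to products.
It is cocomplete, realizations in it are computed objectwise, and the Yoneda embedding $\cC\hookrightarrow\PSh_\Sigma(\cC)$ preserves finite coproducts \cite[Proposition 5.5.8.10]{HTT}.
Let $\cC^\rex$ be the closure of $\cC$ under finite colimits in $\PSh_\Sigma(\cC)$.
By \cite[Proposition 5.3.6.2]{HTT} and its proof, restriction gives
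\begin{equation}\label{eq:rex}
\Map^\rex(\cC^\rex,\cD)\isoto\Map^\sqcup(\cC,\cD)\qquad\text{for all }\cD\in\Cat_1^\rex.
\end{equation}

\begin{definition}
An object $\Gamma\in\cC^\rex$ is a \emph{graph} if $\Gamma\simeq\coeq(E\rightrightarrows V)$ for some pair of maps in $\cC$.
The presentation is not part of the data.
For $Y\in\cC$, let $\cG_Y\subseteq(\cC^\rex)_{Y/}$ be the full subcategory of maps $Y\to\Gamma$ with $\Gamma$ a graph.
\end{definition}

Every object of $\cC$ is a graph, with $E=\emptyset$.
For $\cC=\Fin$ we have $\cC^\rex=\Spc^\fin$, and the graphs are the homotopy types of finite CW-complexes of dimension at most one.

\begin{lemma}\label{l:graphs}
Let $Y\in\cC$.
\begin{enumerate}
\item If $\Gamma\leftarrow Y\to\Gamma'$ are maps to graphs, then $\Gamma\sqcup_Y\Gamma'$ is a graph.
\item Every object of $\cG_Y$ is isomorphic to a composite $Y\to K\to B\sqcup_KB'$, where $Y\to K$ and $B\leftarrow K\to B'$ lie in $\cC$ and the pushout is formed in $\cC^\rex$.
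\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Gamma=\coeq(E\rightrightarrows V)=V\sqcup_{E\sqcup E}E$.
This pushout is the realization of a bar complex whose zeroth term is $V\sqcup E$.
As realizations are objectwise, every map $Y\to\Gamma$ lifts to $V\sqcup E$, and hence to $V$.

For (1), choose such lifts $Y\to V$ and $Y\to V'$ for both graphs. Then
\[\Gamma\sqcup_Y\Gamma'\simeq\coeq(E\sqcup E'\sqcup Y\rightrightarrows V\sqcup V').\]
For (2), choose a lift $Y\to V$ and take $K=Y\sqcup E\sqcup E$, $B=V$ and $B'=Y\sqcup E$.
\end{proof}

Recall that a full subcategory $i\colon\cD\hookrightarrow\cG$ is \emph{dense} if every $\Gamma\in\cG$ is the colimit of $\cD_{/\Gamma}\to\cG$.
In that case $\id_\cG$ is the pointwise left Kan extension of $i$ along $i$, so for every $T\colon\cG\to\cG$ restriction gives an isomorphism
\begin{equation}\label{eq:dense}
\Map(\id_\cG,T)\isoto\Map(i,Ti).
\end{equation}

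\begin{lemma}\label{l:dense}
The full subcategory $\cC_{Y/}\subseteq\cG_Y$ is dense.
\end{lemma}

\begin{proof}
Let $(Y\to\Gamma)\in\cG_Y$.
The forgetful functor $(\cC_{Y/})_{/\Gamma}\to\cC_{/\Gamma}$ has the left adjoint $Z\mapsto Y\sqcup Z$, so it is cofinal.
Since $\cC$ is dense in $\PSh_\Sigma(\cC)$, the colimit of $(\cC_{Y/})_{/\Gamma}\to\PSh_\Sigma(\cC)$ is $\Gamma$.
The indexing category has an initial object and so is weakly contractible.
Hence $\Gamma$ is also the colimit in $\PSh_\Sigma(\cC)_{Y/}$, and therefore in the full subcategory $\cG_Y$.
\end{proof}

\subsection{Rigid commutative algebras in graph cospans}

\begin{definition}
The 2-category of \emph{graph cospans} $\Gr(\cC)$ is the locally full sub-2-category of $\coSpan(\cC^\rex)$ on the objects of $\cC$ and the cospans $X\to\Gamma\leftarrow Y$ for which $\Gamma$ is a graph.
\end{definition}

By Lemma~\ref{l:graphs}(1), these cospans are closed under composition and tensor products.
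They include the right-way maps of $\cC$, and in particular all equivalences between its objects.
So $\Gr(\cC)$ is a symmetric monoidal sub-2-category, through which the right-way functor of $\cC$ factors.
Note that $\hom_{\Gr(\cC)}(\emptyset,Y)=\cG_Y$.

\begin{proposition}\label{p:unit}
The right-way functor $\cC\to\Gr(\cC)$ is rigid, and it induces an isomorphism $u\colon\cC\isoto\CAlgrig(\Gr(\cC))$.
\end{proposition}

\begin{proof}
Each $X\in\cC$ is rigid in $\coSpan(\cC^\rex)$ by Theorem~\ref{t:neuhauser}.
The right adjoints of its unit and multiplication have apex $X$, so they lie in $\Gr(\cC)$.
As $\Gr(\cC)$ is locally full, $X$ is rigid there as well. This defines $u$.

The inclusion of $\Gr(\cC)$ is a monomorphism on 1-cores, and $\CAlg$ preserves monomorphisms.
We thus get a monomorphism in $\Cat_1$
\[v\colon\CAlgrig(\Gr(\cC))\to\CAlgrig(\coSpan(\cC^\rex))\simeq\cC^\rex.\]
It sends an algebra to its underlying object, so it lands in the full subcategory $\cC$, and $vu\simeq\id_\cC$.
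A monomorphism with a section is an isomorphism.
\end{proof}

\section{The adjunction of graph cospans and rigid commutative algebras}\label{s:adjunction}

We keep $\cC\in\Cat_1^\sqcup$ fixed.
We first construct the universal rigid functor out of $\cC$ formally, and then identify its target with $\Gr(\cC)$ one hom-category at a time.

\subsection{The universal rigid functor}

\begin{lemma}\label{l:free}
There is a rigid functor $\iota\colon\cC\to\cF(\cC)$ such that, for every $\cU\in\Catsm$, restriction along $\iota$ identifies $\Map_\otimes(\cF(\cC),\cU)$ with the space of rigid functors $\cC\to\cU$.
Moreover, $\iota$ is essentially surjective.
\end{lemma}

\begin{proof}
Let $\Delta^1\to\Adj$ pick the left adjoint in the walking adjunction.
For any 2-category $\cV$, the map $\Map(\Adj,\cV)\to\Map(\Delta^1,\cV)$ is the inclusion of the components of left adjoints \cite{RV}.
Taking $\cV=\Fun(\Delta^1,\cU)$, we see that $\Map(\Adj\times\Delta^1,\cU)$ is the space of adjointable squares in $\cU$.
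Consider
\[J=\coprod_{X\in\pi_0\cC^\simeq}\big(\Delta^1\sqcup(\Delta^1\times\Delta^1)\big)\ \longrightarrow\ J'=\coprod_{X\in\pi_0\cC^\simeq}\big(\Adj\sqcup(\Adj\times\Delta^1)\big).\]
Let $J\to\cC$ pick, for each $X$, the unit $\emptyset\to X$ and the square \eqref{eq:projection} for the multiplication $X\sqcup X\to X$ over $S=X\sqcup X$.
A symmetric monoidal functor $\cC\to\cU$ is rigid exactly when its restriction to $J$ extends to $J'$, and the extension is then unique.
So we may take the pushout
\[\cF(\cC)=\cC\sqcup_{\Sym(J)}\Sym(J')\]
in the presentable category $\Catsm$, where $\Sym$ is left adjoint to the forgetful functor.

The essential image of $\iota$ spans a full symmetric monoidal sub-2-category $\cF'$, and $\cC\to\cF'$ is rigid.
By the universal property, the inclusion $\cF'\subseteq\cF(\cC)$ has a section, so it is an isomorphism.
\end{proof}

By Proposition~\ref{p:unit}, the right-way functor extends to a symmetric monoidal functor
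\[\Phi\colon\cF(\cC)\to\Gr(\cC).\]
For $Y\in\cC$, write $\cF_Y=\hom_{\cF(\cC)}(\one,\iota Y)$, and let $\Phi_Y\colon\cF_Y\to\cG_Y$ be the functor induced by $\Phi$.

\begin{lemma}\label{l:retraction}
There is a functor $\Psi_Y$ out of $\cG_Y$ such that $\Psi_Y\Phi_Y$ is fully faithful.
\end{lemma}

\begin{proof}
Use Theorem~\ref{t:embedding} to choose a locally fully faithful symmetric monoidal functor $j\colon\cF(\cC)\to\cW$ with $\cW$ rigid bar compatible.
The rigid functor $j\iota$ corresponds to a functor $\cC\to\CAlgrig(\cW)$ preserving finite coproducts.
Its target has finite colimits, so by \eqref{eq:rex} it extends to a right exact functor on $\cC^\rex$.
Theorem~\ref{t:neuhauser} then gives a symmetric monoidal functor $\coSpan(\cC^\rex)\to\cW$, which we restrict to
\[\Psi\colon\Gr(\cC)\to\cW.\]
By construction $\Psi\Phi\iota\simeq j\iota$ as symmetric monoidal functors, so $\Psi\Phi\simeq j$ by Lemma~\ref{l:free}.
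Let $\Psi_Y$ be the functor induced by $\Psi$ on $\hom(\emptyset,Y)$.
\end{proof}

\subsection{Comparing the hom-categories}

It remains to rule out that $\cF_Y$ is a proper retract of $\cG_Y$. We use the following criterion.

\begin{lemma}\label{l:criterion}
Let $P\colon\cA\to\cG$ be a functor of 1-categories, and let $i\colon\cD\hookrightarrow\cG$ be a dense full subcategory. Assume that:
\begin{enumerate}
\item There is a functor $Q$ out of $\cG$ such that $QP$ is fully faithful.
\item The functor $i$ lifts along $P$.
\item Every object of $\cG$ is the last vertex of a pushout square in $\cG$ which lifts along $P$, and whose other three vertices lie in $\cD$.
\end{enumerate}
Then $P$ is an equivalence.
\end{lemma}

\begin{proof}
By (3), $P$ is essentially surjective, so $Q$ lands in the essential image of $QP$.
By (1) we may therefore assume that $Q$ takes values in $\cA$, with $QP\simeq\id_\cA$.
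Put $T=PQ$, so that $TP\simeq P$.
By (2) there is an isomorphism $i\isoto Ti$, and by \eqref{eq:dense} it extends to a natural transformation $\theta\colon\id_\cG\Rightarrow T$.

Let $\Gamma\in\cG$, and let $\sigma$ be a square in $\cA$ such that $P\sigma$ is a pushout square for $\Gamma$ as in (3).
The square $TP\sigma$ is isomorphic to $P\sigma$, so it is also a pushout.
Thus $\theta$ gives a map of pushout squares $P\sigma\to TP\sigma$ which is invertible on the first three vertices.
It follows that $\theta_\Gamma$ is invertible, and so $PQ\simeq\id_\cG$.
\end{proof}

\begin{lemma}\label{l:lifts}
The functor $\Phi_Y\colon\cF_Y\to\cG_Y$ and the subcategory $\cC_{Y/}\subseteq\cG_Y$ satisfy conditions (2) and (3) of Lemma~\ref{l:criterion}.
\end{lemma}

\begin{proof}
Let $\cH\to\cC$ be the cocartesian fibration classifying $Z\mapsto\cF_Z$.
Its transport functor $f_!=\iota(f)\circ-$ has the right adjoint $f^*=\iota(f)^R\circ-$, so $\cH\to\cC$ is also a cartesian fibration.
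By \eqref{eq:arrow}, the composite $\cF(\cC)\to\Gr(\cC)\to\coSpan(\cC^\rex)$ induces a functor over $\cC$
\[\widetilde\Phi\colon\cH\to\cC\times_{\cC^\rex}\Fun(\Delta^1,\cC^\rex),\]
which is given by $\Phi_Z$ on the fiber over $Z$ and preserves cocartesian edges.
Since 2-functors preserve adjunctions, $\widetilde\Phi$ preserves cartesian edges too \cite[Proposition 4.7.4.17]{HA}.
In particular, it is compatible with the adjunctions $f_!\dashv f^*$ and their units.

As $\emptyset$ is initial in $\cC$, there is a unique cocartesian section $s\colon\cC\to\cH$ with $s(\emptyset)=\id_\one$.
Its image $\widetilde\Phi s$ is the cocartesian section with value $\id_\emptyset$ at $\emptyset$, which is $Z\mapsto(\id\colon Z\to Z)$.

For (2), let $\pi\colon\cC_{Y/}\to\cC$ be the projection, and consider the tautological transformation $\mathrm{const}_Y\Rightarrow\pi$.
Choose a pointwise cartesian lift of it to $\cH$ with target $s\pi$.
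The source of this lift is a functor
\[\kappa\colon\cC_{Y/}\to\cF_Y,\qquad(h\colon Y\to Z)\mapsto h^*s(Z).\]
Then $\Phi_Y\kappa$ is the source of the cartesian lift with target $\widetilde\Phi s\pi$.
Cartesian transport for $\mathrm{ev}_0$ is precomposition, so $\Phi_Y\kappa$ is the inclusion $\cC_{Y/}\subseteq\cG_Y$.

For (3), use Lemma~\ref{l:graphs}(2) to write an object of $\cG_Y$ as $Y\xrightarrow{h}K\to B\sqcup_KB'$, with $f\colon K\to B$ and $g\colon K\to B'$ in $\cC$.
Put $x=s(K)$.
Evaluating the unit of $g_!\dashv g^*$ on the unit map $x\to f^*f_!x$ gives the square in $\cF_K$ on the left:
\[\begin{tikzcd}
x\ar[r]\ar[d]&f^*f_!x\ar[d]&&K\ar[r,"f"]\ar[d,"g"']&B\ar[d]\\
g^*g_!x\ar[r]&g^*g_!f^*f_!x,&&B'\ar[r]&B\sqcup_KB'.
\end{tikzcd}\]
In $(\cC^\rex)_{K/}$, the functor $g^*g_!$ is $-\sqcup_KB'$ and its unit is the canonical map to the pushout.
So $\Phi_K$ takes the left square to the pushout square on the right.
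Now apply $h^*$ to both squares.
The functor $h^*\colon(\cC^\rex)_{K/}\to(\cC^\rex)_{Y/}$ preserves pushouts, so we obtain a square in $\cF_Y$ whose image is the required pushout in $\cG_Y$.
\end{proof}

\begin{proposition}\label{p:comparison}
The functor $\Phi\colon\cF(\cC)\to\Gr(\cC)$ is an isomorphism.
\end{proposition}

\begin{proof}
It is essentially surjective by construction.
By Lemmas~\ref{l:dense}, \ref{l:retraction}, \ref{l:criterion} and \ref{l:lifts}, each $\Phi_Y$ is an equivalence.
Every object of $\cF(\cC)$ is of the form $\iota X$ (Lemma~\ref{l:free}), and so is self-dual (Proposition~\ref{p:rigid-facts}). Hence
\[\hom_{\cF(\cC)}(\iota X,\iota Y)\simeq\hom_{\cF(\cC)}(\one,\iota Y\otimes\iota X)\simeq\cF_{Y\sqcup X}.\]
Since $\Phi$ preserves duality data, its action on this hom-category is identified with $\Phi_{Y\sqcup X}$.
So $\Phi$ is fully faithful.
\end{proof}

\subsection{The adjunction}

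\begin{theorem}\label{t:main}
For all $\cC\in\Cat_1^\sqcup$ and $\cU\in\Catsm$, restriction along the right-way functor is an isomorphism
\[\Map_\otimes(\Gr(\cC),\cU)\isoto\Map^\sqcup(\cC,\CAlgrig(\cU)).\]
Thus $\Gr\colon\Cat_1^\sqcup\to\Catsm$ is left adjoint to $\CAlgrig$. The unit is an isomorphism, so $\Gr$ is fully faithful.
\end{theorem}

\begin{proof}
The displayed isomorphism is the combination of Lemma~\ref{l:rigid-functors}, Lemma~\ref{l:free} and Proposition~\ref{p:comparison}.
The unit is the isomorphism $u$ of Proposition~\ref{p:unit}.
\end{proof}

The theorem also accounts for non-invertible maps of algebras.
As in \cite[\S2.2]{Neu}, the 2-category of symmetric monoidal functors and oplax transformations is defined by
\[\Map(\cK,\Fun^\oplax_\otimes(\cV,\cU))\simeq\Map_\otimes(\cV,\Fun^\lax(\cK,\cU)),\qquad\cK\in\Cat_2.\]

\begin{corollary}
There is a natural isomorphism $\Fun^\oplax_\otimes(\Gr(\cC),\cU)\simeq\Fun^\sqcup(\cC,\CAlgrig(\cU))$.
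\end{corollary}

\begin{proof}
By Theorem~\ref{t:main} and the Yoneda lemma, it suffices to identify $\CAlgrig(\Fun^\lax(\cK,\cU))$ with $\Fun(\cK,\CAlgrig(\cU))$, naturally in $\cK$.
A lax transformation is a left adjoint if and only if it is strong and objectwise a left adjoint \cite[Corollary 5.2.10]{AGH}.
The structure maps of a rigid commutative algebra, and the maps between such algebras, are left adjoints.
So $\CAlgrig(\Fun^\lax(\cK,\cU))$ is a full subcategory of $\CAlg(\Fun(\cK,\cU))$, and its objects are objectwise rigid.
Conversely, an objectwise rigid commutative algebra in $\Fun(\cK,\cU)$ is rigid in $\Fun^\lax(\cK,\cU)$.
Indeed, its unit and multiplication have right adjoints there by the same criterion, and the Beck--Chevalley 2-morphism is invertible because it is so objectwise.
Finally, the objectwise rigid algebras form $\Fun(\cK,\CAlgrig(\cU))$, as commutative algebras in diagrams are diagrams of commutative algebras \cite[\S2.3]{Neu}.
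\end{proof}

\begin{corollary}\label{c:free}
The pair $(\Gr(\Fin),\pt)$ is initial among pairs $(\cU,A)$ with $\cU\in\Catsm$ and $A\in\CAlgrig(\cU)$.
Let $v,w\colon A^{\otimes m}\to A^{\otimes n}$ be expressions built from $\eta,\mu,\epsilon,\delta$ and symmetries by composition and tensor product, and let $\Gamma_v,\Gamma_w$ be their apexes in $\Gr(\Fin)$.
Then the space of 2-morphisms $v\Rightarrow w$ natural in $(\cU,A)$ is the space of maps $\Gamma_v\to\Gamma_w$ under the $m+n$ marked points.
\end{corollary}

\begin{proof}
The first claim holds because $\Fin$ is freely generated by $\pt$ under finite coproducts.
The space of natural 2-morphisms is the limit of $\Map(v,w)$ over all pairs, which is its value at the initial pair.
\end{proof}

\begin{example}
The dimension $\epsilon\mu\delta\eta$ of a rigid commutative algebra corresponds to the circle, so its natural endomorphisms form the space $\Map(S^1,S^1)\simeq\mathbb Z\times S^1$.
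For $g\ge2$, the expression $\epsilon(\mu\delta)^g\eta$ corresponds to a wedge of $g$ circles, so its natural automorphisms form the discrete group $\mathrm{Out}(F_g)$.
\end{example}

\subsection{Comparison with cospans}

Theorems~\ref{t:neuhauser} and \ref{t:main}, together with \eqref{eq:rex}, show that $\Gr(\cC)\hookrightarrow\coSpan(\cC^\rex)$ is the universal functor from $\Gr(\cC)$ to an object of $\Catrigbar$.
In particular, $\coSpan(\Spc^\fin)$ is free on a rigid commutative algebra in $\Catrigbar$, but not in $\Catsm$.
We finish by showing that neither the condition on objects nor the condition on morphisms can be dropped from Theorem~\ref{t:neuhauser} while keeping its left adjoint.

\begin{proposition}\label{p:no-adjoint}
The functor $\coSpan\colon\Cat_1^\rex\to\Catsm$ does not preserve pushouts, and so has no right adjoint.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the category $b\leftarrow a\to c$, and let $\cE\subseteq\PSh(\Lambda)$ be its free finite cocompletion.
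Free finite cocompletion is a left adjoint, so $\cE$ is the pushout $\cE_{ab}\sqcup_{\cE_a}\cE_{ac}$ in $\Cat_1^\rex$ of the cocompletions of the indicated full subcategories.

Let $\cU\subseteq\coSpan(\cE)$ be the full sub-2-category on those presheaves $X$ for which no component of $X(a)$ meets the images of both $X(b)$ and $X(c)$.
It is closed under finite coproducts in $\cE$, so it is symmetric monoidal.
It contains the image of $\cE_{ab}$, on which $X(c)=\emptyset$, and likewise that of $\cE_{ac}$.
If $\coSpan$ preserved the pushout, the identity of $\coSpan(\cE)$ would factor through $\cU$.
But the pushout of representables $b\sqcup_ac$ is the terminal presheaf, which is not in $\cU$.
\end{proof}

\begin{example}\label{e:pi-finite}
Let $\cE$ be the opposite of the category of $\pi$-finite spaces, and let $\cB=\mathrm D(\mathbb Q)$.
The functor $X\mapsto\Fun(X,\cB)$ is a symmetric monoidal functor $\cE\to\Prl_\cB$.
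Rationally, limits and colimits over $\pi$-finite spaces agree, so each restriction functor has a right adjoint in $\Prl_\cB$, given by right Kan extension.
These right adjoints satisfy base change for pullbacks of spaces.
The universal property of cospans \cite[Theorem 4.4.6]{Mac} therefore provides a symmetric monoidal extension
\[G\colon\coSpan(\cE)\to\Prl_\cB.\]
Its source and target are rigid bar compatible, but $G$ is not.
Indeed, $G(\pt)\simeq G(\mathrm B^2C_2)\simeq\cB$, whereas the value of $G$ on $\pt\times_{\mathrm B^2C_2}\pt=\mathrm BC_2$ is $\cB\times\cB$.
\end{example}

\end{document}
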